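\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\arraystretch}{1.25}
\newcommand{\Neff}{N_\mathrm{eff}}
\newcommand{\DNeff}{\Delta N_\mathrm{eff}}
\newcommand{\Ncmb}{N_\mathrm{eff}^\mathrm{CMB}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\Tnuc}{T_\mathrm{nuc}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{\bf Bounds on Arbitrary Dark Sector Histories During Nucleosynthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berlin, Blinov and Li found that order-one pulses in $\Neff$ can be compatible with the light element abundances if they occur at temperatures between about $0.1$ and $1\;\MeV$. That result, like later binned and principal-component analyses, concerns a chosen family of expansion histories. We derive bounds that require no such choice. For a modification of the expansion rate of any shape and size, we show that the neutron fraction obeys an exact two-sided inequality governed by one positive kernel. We then identify the least-constrained history of a secluded sector that obeys the dominant energy condition. With current helium data, every such sector has $\DNeff(T)\lesssim1.1$ at each temperature in this window, and $\DNeff(T)\lesssim0.5$ between $0.5$ and $1\;\MeV$. For a gas of particles, the limit ranges from $0.14$ to $0.43$. For sectors that equilibrate with neutrinos or photons, we bound $\Neff(T)$ by its value at recombination, for arbitrary interaction rates. Within these classes, only positive photon-coupled pulses can reach $|\DNeff|=2$, and we find their maximal height for relativistic equilibration.
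\end{abstract}

\tableofcontents

\section{Introduction}

The abundances of helium and deuterium record how fast the universe expanded during its first minutes. Big Bang nucleosynthesis (BBN) therefore limits any new form of energy present at that time~\cite{Pospelov}. The limit is usually quoted for a constant shift in the effective number of neutrino species, $\Neff$. A dark sector (DS) need not redshift like radiation, however, and one would like to know how large $\DNeff(T)$ can be at a given photon temperature $T$.

Berlin, Blinov and Li~\cite{BBL} studied this question with step and pulse templates. They found that pulses with $\DNeff=\pm1,\pm2$ can survive in the range $0.1\;\MeV\lesssim T\lesssim1\;\MeV$, which we call the \emph{window}. Other families of histories have been treated numerically, including power laws~\cite{Carroll} and vacuum energy that turns into radiation or kination~\cite{McKeen}. The effect of neutrino cooling on the weak rates was computed in Ref.~\cite{GSW}. The most general studies are those of An and Gluscevic~\cite{An}, who bin the expansion history, and Cook and Meyers~\cite{Cook}, who sample three principal components. None of these analyses limits $\DNeff(T)$ for all histories, since a narrow spike lies outside each finite basis. Cook and Meyers remark that a physical equation of state should forbid such spikes, but do not derive the resulting limit.

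In this work, we treat all histories at once. We obtain three results that, to our knowledge, are new.
\begin{enumerate}
\item The linear response of the neutron fraction, written in the variable $1-H_\SM/H$, is a strict lower bound on the full nonlinear response, with an explicit bound on the error (Eq.~\ref{eq:main}).
\item This gives a pointwise limit on $\DNeff(T)$ for every secluded sector that obeys the dominant energy condition (Eq.~\ref{eq:pointwise} and Table~\ref{tab:limits}).
\item For a relativistic sector heated by photons, the value of $\Neff$ in the cosmic microwave background (CMB) fixes a sharp ceiling on $\Neff(T)$. It holds for any heating rate and throughout $e^+e^-$ annihilation (Eq.~\ref{eq:ceiling}).
\end{enumerate}
The inequalities are exact under the stated hypotheses. The numerical limits also rely on the usual semi-analytic description of helium formation. They were evaluated by hand, without a nuclear network code, and we estimate their accuracy at $10\%$.

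Section~\ref{sec:ds} determines which histories a DS can follow. In Sec.~\ref{sec:bbn}, we derive the inequality for the neutron fraction and compare its kernel with published calculations. Section~\ref{sec:results} contains the limits, and we conclude in Sec.~\ref{sec:conclusion}. The inputs needed to reproduce the tables are in Appendix~\ref{app:rates}.

\section{Dark Sector Histories}
\label{sec:ds}

\subsection{Setup}

We adopt the conventions of Ref.~\cite{BBL}. Neutrinos decouple instantaneously at a few MeV, so that $\Neff=3$ in the Standard Model (SM). The photon--$e^\pm$ plasma has entropy density $(2\pi^2/45)\,g_s(T)\,T^3$, where $g_s$ falls from $11/2$ to $2$. The standard neutrino-to-photon temperature ratio is
\beq
\xi(T)=\left(2g_s/11\right)^{1/3}\le1 .
\eeq
We define $\Neff(T)=3+\DNeff(T)$ through
\beq
\rho_\nu+\rho_\ds=\Neff(T)\,\rho_1(T),\qquad \rho_1\equiv\frac{7\pi^2}{120}\,(\xi T)^4 ,
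\label{eq:neff}
\eeq
and use $u=\ln a$ as the time variable, where $a$ is the scale factor.

\subsection{Impact on the Expansion Rate}

The function $\Neff(T)$ is restricted by energy conservation and by the second law. The restrictions depend on which SM bath, if any, exchanges energy with the DS.

\subsubsection{Secluded Sectors}
\label{sec:secluded}

We call a DS \emph{secluded} if it exchanges no energy with the SM. The photon and neutrino temperatures are then the standard functions of $a$, and only the Hubble rate changes:
\beq
H=H_\SM\sqrt{1+r\,\DNeff}\,,\qquad r\equiv\frac{\rho_1}{\rho_\SM}\le r_0\equiv\frac{7}{43} .
\label{eq:H}
\eeq
The bound on $r$ holds because $a^4\rho_1$ is constant and $a^4\rho_\SM$ does not decrease.

Let $w=p_\ds/\rho_\ds$ be an arbitrary function of time. The continuity equation gives
\beq
\frac{d\ln\DNeff}{du}=1-3w .
\eeq
Suppose that $w_-\le w\le w_+$, with $w_-\le1/3\le w_+$, and that $\DNeff=D$ at some time $u_c$. Integrating away from $u_c$ in both directions, as in standard energy-condition bounds~\cite{Cattoen}, we find
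\beq
\DNeff(u)\ge D\,\sigma(u-u_c),\qquad
\sigma(v)=\begin{cases}e^{(1-3w_-)v}&(v\le0)\\ e^{(1-3w_+)v}&(v\ge0).\end{cases}
\label{eq:cusp}
\eeq
Note that $0<\sigma\le1$.

We consider two cases. The dominant energy condition, $|p_\ds|\le\rho_\ds$, corresponds to $(w_-,w_+)=(-1,1)$. It covers any mixture of particles, positive vacuum energy, and canonical scalar fields with non-negative potentials, with arbitrary transfers of energy among them. A gas of particles has $(w_-,w_+)=(0,1/3)$, whatever its mass spectrum and momentum distributions.

\subsubsection{Sectors Coupled to Neutrinos}

Now let the DS exchange energy with neutrinos only, with $p_\ds\le\rho_\ds/3$. We assume that it has disappeared or consists of radiation by the CMB epoch. The combined fluid is conserved, so
\beq
\frac{d}{du}\left[a^4(\rho_\nu+\rho_\ds)\right]=a^4(\rho_\ds-3p_\ds)\ge0 .
\eeq
Since $a^4\rho_1$ is constant, $\Neff$ never decreases, and
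\beq
3\le\Neff(T)\le\Ncmb .
\label{eq:nu}
\eeq
Such a sector cannot produce a pulse. This is the familiar behavior of equilibration and step models~\cite{Chacko,BBL,Aloni}. We record it because it requires no thermal equilibrium.

\subsubsection{Sectors Coupled to Photons}
\label{sec:photon}

Finally, let the DS exchange energy with the plasma only, and let it disappear before the CMB epoch. We denote the comoving entropies of the plasma and the DS by $S$ and $S_\ds$, in units where $S=g_s(aT)^3$. The values of $S$ at neutrino decoupling and at late times are $S_0$ and $S_f$.

The neutrino temperature scales as $1/a$, so $(T_\nu/\xi T)^3=S_0/S$. Equation~\ref{eq:neff} becomes
\beq
\Neff(T)=3\left(\frac{S_0}{S}\right)^{4/3}+\frac{\rho_\ds}{\rho_1}\,,\qquad
\Ncmb=3\left(\frac{S_0}{S_f}\right)^{4/3}.
\label{eq:neffS}
\eeq
The second relation is the known dilution of neutrinos by entropy release~\cite{Hufnagel}. The second law gives $S\le S+S_\ds\le S_f$, and therefore
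\beq
\Neff(T)\ge\Ncmb .
\label{eq:floor}
\eeq
This holds for any initial state of the DS, hot or cold.

For an upper bound, we take the DS to be as in the cold scenario of Ref.~\cite{BBL}. It has a temperature $T_\ds$ and no chemical potentials, and it is initially no hotter than the plasma. We assume that it has been relativistic, with $g_\ds$ effective degrees of freedom, up to the time considered. Heat flows from hot to cold at an arbitrary, time-dependent rate. We claim that, for any $g_\ds$,
\beq
\Neff(T)\le\Ncmb\left(1+\frac{Z}{\xi^3}\right)^{4/3}+\frac{22}{7}\frac{Z}{\xi^4}\,,\qquad
Z\equiv\left(\frac{3}{\Ncmb}\right)^3-1 .
\label{eq:ceiling}
\eeq

To prove this, note first that $e^+e^-$ annihilation only heats the plasma. The condition $T_\ds\le T$ therefore persists, and the heat $dq$ passed to the DS per comoving volume is never negative. Comoving energy is not conserved during annihilation, so we construct a different monotonic quantity.

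Fix the time $t_1$ of interest, and let $R=S_\ds/S$ and $\xi$ be evaluated at $t_1$. Define the constants
\beq
R'=R\,\xi^3\le R,\qquad g'=\tfrac{11}{2}R' .
\eeq
Since $S_\ds=g_\ds(aT_\ds)^3$ and $T_\ds\le T$, we have $g'\le g_\ds$. Now consider
\beq
\mathcal E=\left(\tfrac{11}{2}\right)^{-1/3}S^{4/3}+g'^{\,-1/3}S_\ds^{4/3}.
\eeq
Using $T_\ds\,dS_\ds=-T\,dS=dq$, we find at all times before $t_1$ that
\beq
d\mathcal E=\frac43\left[\left(\frac{g_\ds}{g'}\right)^{1/3}-\left(\frac{2g_s}{11}\right)^{1/3}\right]a\,dq\ge0 .
\eeq
Hence $\mathcal E\ge(11/2)^{-1/3}S_0^{4/3}$.

If $S_\ds/S$ starts below $R'$, it equals $R'$ at some time no later than $t_1$. At that time,
\beq
\mathcal E=\left(\tfrac{11}{2}\right)^{-1/3}(S+S_\ds)^{4/3}(1+R')^{-1/3},
\eeq
so that $S+S_\ds\ge S_0(1+R')^{1/4}$. If $S_\ds/S$ starts at or above $R'$, this last inequality holds initially. In both cases, the second law gives
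\beq
S_f\ge(1+R)\,S(t_1)\ge S_0\,(1+R\xi^3)^{1/4}.
\label{eq:entropy}
\eeq
Together with Eq.~\ref{eq:neffS}, this implies $R\le Z/\xi^3$.

A relativistic gas has $\rho_\ds=\frac34T_\ds s_\ds\le\frac34Ts_\ds$, which gives $\rho_\ds/\rho_1\le22R/(7\xi)$. Equations~\ref{eq:neffS} and~\ref{eq:entropy} then yield
\beq
\Neff(T)\le\frac{3\,(1+R)^{4/3}}{(1+R\xi^3)^{1/3}}+\frac{22R}{7\xi}\,.
\eeq
The right-hand side increases with $R$. Setting $R=Z/\xi^3$ completes the proof of Eq.~\ref{eq:ceiling}.

If the DS reaches equilibrium while relativistic, then $g'=g_\ds$, and so $g_\ds\le11Z/2$. If it then stays in equilibrium, Eq.~\ref{eq:ceiling} also holds through its mass thresholds. Indeed, $S+S_\ds=S_f$ during that stage, and masses only reduce $s_\ds/T^3$ and $\rho_\ds/T^4$.

The bound is saturated by an initially empty sector with $g_\ds=11Z/2$ that equilibrates at $T\gg m_e$ and then evolves adiabatically. Thus the prompt equilibration used for the analytic estimates of Ref.~\cite{BBL}, placed before $e^+e^-$ annihilation, is the extremal history.

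\section{Nucleosynthesis}
\label{sec:bbn}

In this section, only the expansion rate is modified. Temperatures and reaction rates are the standard functions of $a$, as they are for a secluded sector.

\subsection{Dependence on the Expansion History}
\label{sec:dependence}

We follow the neutron fraction $X$ down to $T_*=m_e/6\approx85\;\keV$, reached at $u=u_*$. Until then, nuclei hold only about $10^{-3}$ of the neutrons, and we neglect them. The evolution is
\beq
\frac{dX}{du}=-\frac{\Lambda}{H}\,(X-\bar X),\qquad
\Lambda=\lambda_{n\to p}+\lambda_{p\to n},\qquad \bar X=\frac{\lambda_{p\to n}}{\Lambda}\,.
\label{eq:X}
\eeq
We use two standard properties of the weak rates. First, $\bar X$ decreases with time. For $T_\nu=T$ it equals $1/(1+e^{Q/T})$, where $Q$ is the neutron--proton mass difference. Second, nucleons begin in weak equilibrium, so that
\beq
\tau(u)\equiv\int_u^{u_*}\frac{\Lambda}{H}\,du'
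\eeq
diverges at early times.

Equation~\ref{eq:X} implies $d[(X-\bar X)e^{-\tau}]=-e^{-\tau}d\bar X$. This integrates to the well-known solution~\cite{BBF}
\beq
X_*\equiv X(u_*)=\bar X(u_*)+\int_{-\infty}^{u_*}e^{-\tau(u)}\,(-d\bar X).
\label{eq:laplace}
\eeq
The measure $-d\bar X$ is positive and independent of $H$, while $\tau$ is linear in $1/H$. The neutron fraction is therefore a positive sum of exponentials of linear functionals of $1/H$. One immediate consequence is that
\beq
H_1(u)\ge H_2(u)\ \text{ for all } u\le u_*\quad\Longrightarrow\quad X_*[H_1]\ge X_*[H_2].
\label{eq:monotone}
\eeq

To make this quantitative, define
\beq
\epsilon=1-\frac{H_\SM}{H}\,,\qquad
P(u)=\frac{1}{X_*^\SM}\int_{-\infty}^ue^{-\tau_\SM}(-d\bar X),\qquad
W(u)=\frac{\Lambda}{H_\SM}\,P(u).
\label{eq:W}
\eeq
The kernel $W$ is positive and depends only on the standard cosmology. For a modification $\epsilon(u)$ of any sign, shape and size,
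\beq
\boxed{\;0\le\ln\frac{X_*}{X_*^\SM}-\int_{-\infty}^{u_*}W\epsilon\,du\le\frac{L^2}{8}\,,\qquad
L\equiv\int_{-\infty}^{u_*}|\epsilon|\,\frac{\Lambda}{H_\SM}\,du .\;}
\label{eq:main}
\eeq

To see this, regard $dP$, together with a point mass $\bar X(u_*)/X_*^\SM$ at $u_*$, as a distribution for $u$. By Eq.~\ref{eq:laplace}, it has unit weight. Writing $\langle\cdots\rangle$ for its average, the same equation gives
\beq
\frac{X_*}{X_*^\SM}=\langle e^{\phi}\rangle,\qquad
\phi(u)\equiv\tau_\SM-\tau=\int_u^{u_*}\epsilon\,\frac{\Lambda}{H_\SM}\,du' .
\eeq
Exchanging the order of integration shows that $\langle\phi\rangle=\int W\epsilon\,du$. The lower bound is then Jensen's inequality, $\ln\langle e^\phi\rangle\ge\langle\phi\rangle$. For the upper bound, note that any two values of $\phi$ differ by at most $L$. Hoeffding's lemma~\cite{Hoeffding} states that a random variable confined to an interval of length $L$ satisfies $\ln\langle e^\phi\rangle\le\langle\phi\rangle+L^2/8$. This proves Eq.~\ref{eq:main}. The lower bound remains valid when $L$ is infinite.

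For small $\epsilon$, $W$ is the linear response whose binned form enters the Fisher analyses of Refs.~\cite{An,Cook}. Equation~\ref{eq:main} shows that no nonlinear effect can bring the neutron fraction below the value that this kernel predicts.

\subsection{Procedure}
\label{sec:procedure}

We use the helium measurement of the LBT project~\cite{Aver} and the standard prediction at the CMB baryon density~\cite{Yeh},
\beq
Y_p^\mathrm{obs}=0.2458\pm0.0013,\qquad Y_p^\SM=0.2467\pm0.0002 .
\eeq
At $2\sigma$, the quantity $\delta\equiv\ln(Y_p/Y_p^\SM)$ must satisfy
\beq
-0.014\le\delta\le\delta_+\equiv0.007 .
\label{eq:data}
\eeq

We must relate $Y_p$ to $X_*$. As usual~\cite{BBF}, we take the neutrons to decay freely until they are bound into helium at $\Tnuc\approx70$--$75\;\keV$:
\beq
Y_p=2X_*\,e^{-\Delta t/\tau_n}.
\label{eq:sudden}
\eeq
Here $\tau_n$ is the neutron lifetime, and $\Delta t$ is the time taken to cool from $T_*$ to $\Tnuc$. In the SM, $\Delta t/\tau_n=0.065$--$0.106$, and this interval lasts $\Delta u\le0.22$.

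If the modification ends before $T_*$, then $\delta=\ln(X_*/X_*^\SM)$. In that case, all the yields are functions of the single number $X_*$. Deuterium then carries no independent information about the shape of the history.

If the DS is still present below $T_*$, it has two further effects. Faster cooling saves neutrons, adding at least $0.065\,\bar\epsilon$ to $\delta$, where $\bar\epsilon$ is the mean of $\epsilon$ over the interval. Faster expansion also delays the nuclear reactions, which is equivalent to lowering their rates. The logarithmic sensitivities of $Y_p$ to those rates sum to $0.016$~\cite{Yeh}, so this subtracts about $0.016\,\epsilon(\Tnuc)$. Equation~\ref{eq:cusp} ensures that $\bar\epsilon\ge e^{-4\Delta u}\epsilon(\Tnuc)\ge0.4\,\epsilon(\Tnuc)$. The first effect is therefore the larger, and it is conservative to drop both:
\beq
\delta\ge\ln\frac{X_*}{X_*^\SM}\ge\int_{-\infty}^{u_*}W\epsilon\,du .
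\label{eq:helium}
\eeq
The first inequality in Eq.~\ref{eq:helium} rests on the approximation in Eq.~\ref{eq:sudden}. We have not proved it for the full nuclear network.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$m_e/T$&$T$ [MeV]&$\xi$&$u$&$r$&$\Lambda$ [s$^{-1}$]&$\Lambda/H_\SM$&$\tau_\SM$&$\bar X$&$P$&$W$\\
\hline\hline
0.3&1.703&0.998&$-0.531$&0.162&27.5&14.0&5.21&0.3188&0.000&0.00\\
0.4&1.278&0.996&$-0.241$&0.162&6.70&6.09&2.462&0.2665&0.018&0.110\\
0.5&1.022&0.994&$-0.016$&0.162&2.27&3.23&1.446&0.2200&0.075&0.241\\
0.6&0.852&0.992&0.169&0.162&0.945&1.95&0.978&0.1797&0.168&0.327\\
0.8&0.639&0.986&0.463&0.161&0.244&0.902&0.579&0.1166&0.392&0.354\\
1&0.511&0.978&0.694&0.160&0.0877&0.513&0.420&0.0737&0.590&0.303\\
1.5&0.341&0.954&1.124&0.157&0.0149&0.204&0.276&0.0220&0.868&0.177\\
2&0.256&0.924&1.443&0.153&0.00481&0.124&0.224&0.0063&0.961&0.119\\
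2.5&0.204&0.892&1.702&0.150&0.00240&0.102&0.195&0.0018&0.989&0.101\\
3&0.170&0.861&1.920&0.147&0.00165&0.108&0.172&0.0005&0.997&0.107\\
4&0.128&0.806&2.273&0.142&0.00125&0.163&0.125&0.0000&1.000&0.163\\
5&0.102&0.767&2.547&0.138&0.00117&0.259&0.069&0.0000&1.000&0.259\\
6&0.085&0.742&2.762&0.137&0.00115&0.389&0&0.0000&1.000&0.389\\
\hline
\end{tabular}
\caption{The standard background and the kernel $W$ of Eq.~\ref{eq:W}, from the formulas in Appendix~\ref{app:rates}. We normalize the scale factor so that $u=-\ln(\xi T/\MeV)$. Extra digits are kept so that the sums can be checked.}
\label{tab:kernel}
\end{table}

\subsection{The Standard Kernel}
\label{sec:standard}

Table~\ref{tab:kernel} gives $W$ in the Born approximation. The kernel peaks near freeze-out and rises again at low temperature, where neutron decay dominates. Between these epochs it falls only to $W\approx0.10$, a factor of $3.5$ below the peak. Helium is thus sensitive to the entire window.

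The table gives
\beq
X_*^\SM=0.132,\qquad \int W\,du=0.66,\qquad \int rW\,du=0.1015 .
\eeq
These can be compared with the full numerical calculation of Ref.~\cite{Yeh}, which finds $Y_p=0.2467$ and $Y_p\propto\tau_n^{0.733}N_\nu^{0.163}$. All the weak rates scale as $1/\tau_n$, so a change in $\tau_n$ acts in Eq.~\ref{eq:X} as a constant $\epsilon$. A constant $\DNeff$ gives $\epsilon\approx r\DNeff/2$. Including the contributions from below $T_*$ described above, for $\Tnuc=70$--$75\;\keV$, we obtain
\beq
\begin{array}{lcc}
&\text{this work}&\text{Ref.~\cite{Yeh}}\\
Y_p&0.237\text{--}0.247&0.2467\\
\partial\ln Y_p/\partial\ln\tau_n&0.73\text{--}0.77&0.733\\
\partial\ln Y_p/\partial\Neff&0.054\text{--}0.057&0.054 .
\end{array}
\eeq
All three agree to about $5\%$ or better. These checks test integrals of $W$ rather than its detailed shape, so we assign a $10\%$ uncertainty to the limits below.

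\section{Limits on $\Neff$ during Nucleosynthesis}
\label{sec:results}

\subsection{Results for Secluded Sectors}

Equation~\ref{eq:main} reduces the test of any template in the window to a single integral. Between $0.102$ and $1.022\;\MeV$, Table~\ref{tab:kernel} gives $\int(r/r_0)W\,du=0.51$. A pulse with $\DNeff=+1$ that fills this range has $\delta\ge0.037$. A pulse with $\DNeff=-1$ has $\int W\epsilon\,du\le-0.041$ and $L^2/8\approx0.002$, so that $\delta\le-0.039$. Both violate Eq.~\ref{eq:data}. A rectangular pulse of any height still passes the test if it is narrow enough, but Eq.~\ref{eq:cusp} shows that no secluded sector with $|w|\le1$ can produce one.

We now combine the two restrictions. By Eq.~\ref{eq:H}, $\epsilon=h(r\DNeff)$, where
\beq
h(z)=1-(1+z)^{-1/2}.
\eeq
This function is increasing and concave, with $h(0)=0$. Hence $h(cz)\ge c\,h(z)$ for $0\le c\le1$ and $z\ge0$. If $\DNeff(u_c)=D$, Eq.~\ref{eq:cusp} gives
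\beq
\epsilon(u)\ge h(r\sigma D)\ge\frac{r}{r_0}\,\sigma(u-u_c)\,h(r_0D).
\eeq
Inserting this into Eq.~\ref{eq:helium}, we find
\beq
\delta\ge h(r_0D)\,I(u_c),\qquad I(u_c)\equiv\int_{-\infty}^{u_*}\frac{r}{r_0}\,W(u)\,\sigma(u-u_c)\,du .
\label{eq:I}
\eeq
Requiring $\delta\le\delta_+$ and solving for $D$, we obtain, wherever $I>\delta_+$,
\beq
\boxed{\;\DNeff(T)\le\frac{43}{7}\left[\left(1-\frac{\delta_+}{I(T)}\right)^{-2}-1\right].\;}
\label{eq:pointwise}
\eeq
The values are listed in Table~\ref{tab:limits}. All the entries follow from the single condition $\delta\le\delta_+$, so they hold simultaneously at the same confidence level. No prior on the space of histories is involved.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{$-1\le w\le1$}&\multicolumn{2}{c|}{$0\le w\le1/3$}\\
$T$ [MeV]&$I$&max $\DNeff$&$I$&max $\DNeff$\\
\hline\hline
1.02&0.173&0.53&0.616&0.14\\
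0.85&0.194&0.47&0.603&0.15\\
0.64&0.196&0.46&0.568&0.15\\
0.51&0.174&0.53&0.529&0.17\\
0.34&0.121&0.78&0.443&0.20\\
0.26&0.095&1.02&0.382&0.23\\
0.20&0.087&1.12&0.336&0.26\\
0.17&0.088&1.11&0.302&0.30\\
0.13&0.095&1.02&0.250&0.36\\
0.10&0.088&1.11&0.211&0.43\\
\hline
\end{tabular}
\caption{Upper limits ($2\sigma$) on the instantaneous $\DNeff(T)$ of a secluded sector, from helium alone. The middle columns assume only the dominant energy condition. The right columns apply to any gas of particles. The estimated theoretical uncertainty is $10\%$.}
\label{tab:limits}
\end{table}

Under the dominant energy condition, the expansion rate cannot exceed its standard value by more than about $8\%$ at any instant in the window. Between $0.5$ and $1\;\MeV$, the limit is about $4\%$. Of the amplitudes considered in Ref.~\cite{BBL}, $\DNeff=2$ is excluded for any duration, and the negative ones would require $\rho_\ds<0$. The value $\DNeff=1$ can be reached only briefly, and only below about $0.26\;\MeV$.

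As an example, consider $\DNeff=1$ between $0.128$ and $0.256\;\MeV$. The rectangular template gives $\delta\approx0.089\,h(r_0)=0.0065$ and is allowed. A physical sector must also have the tails of Eq.~\ref{eq:cusp}, which add at least $0.041$ and $0.065$ to the integral. Then $\delta\ge0.014$, twice the limit.

The strength of these limits owes much to the new helium measurement. With the value used in Ref.~\cite{BBL}, they would be up to three times weaker. Their existence, however, is independent of the data set: no improvement in precision would give a pointwise limit from rectangular templates.

The argument also cannot be tightened much. The history $\DNeff=D\sigma$ is itself allowed, and by Eq.~\ref{eq:monotone} it has the smallest $X_*$ of all histories with $\DNeff(u_c)=D$. For $|w|\le1$ and $T\le0.5\;\MeV$, the limiting history has $L\lesssim0.02$, so Jensen's inequality loses less than $10^{-4}$ in $\ln X_*$. This extremal history is vacuum energy followed by kination, one of the templates of McKeen and Omar~\cite{McKeen}. Our result shows that its neutron fraction bounds that of the whole class.

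\subsection{Results for Coupled Sectors}

A coupled DS changes the neutrino or photon temperature at fixed $a$. It therefore changes the weak rates~\cite{GSW}, and Table~\ref{tab:limits} does not apply. We use the CMB instead. Loverde, Saravanan and Weiner~\cite{Loverde} find $\Neff=3.02\pm0.11$ from CMB and baryon acoustic oscillation (BAO) data, with the helium fraction taken from observation and no assumption about BBN. Relative to their standard value of $3.044$, the $2\sigma$ range is
\beq
-0.24\le\Delta\Ncmb\le0.20 .
\label{eq:cmb}
\eeq
This fit assumes free-streaming radiation. Its central value is lower without BAO data, which would weaken the photon-coupled limits below.

For a neutrino-coupled sector, Eq.~\ref{eq:nu} gives $0\le\DNeff(T)\le0.20$ at all temperatures. For a photon-coupled sector, Eq.~\ref{eq:floor} gives
\beq
\DNeff(T)\ge-0.24 .
\eeq
Pulses with $\DNeff=-1$ or $-2$ are therefore excluded in all three classes, however brief they are.

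For positive photon-coupled pulses, Eq.~\ref{eq:cmb} gives $Z\le0.284$. Equation~\ref{eq:ceiling} then yields
\beq
\DNeff(T)\le1.8,\ 1.9,\ 2.4,\ 4.9\qquad\text{at}\qquad T=1.0,\ 0.51,\ 0.26,\ 0.10\;\MeV ,
\eeq
respectively. Since the ceiling is sharp, these limits cannot be improved using $\Ncmb$ alone. Abundance calculations for particular photon-coupled models, such as the one in Ref.~\cite{BBL}, can be more restrictive, and our bound does not replace them.

\section{Conclusion}
\label{sec:conclusion}

We have bounded the instantaneous value of $\Neff$ between neutron--proton freeze-out and deuterium burning without choosing a form for its time dependence. The neutron fraction is an average of exponentials of the expansion time, so one positive kernel controls modifications of any size. Energy conservation then fixes the least-constrained history. For any secluded sector obeying the dominant energy condition, $\DNeff(T)\lesssim1.1$ throughout the window. For a secluded gas of particles, $\DNeff(T)\lesssim0.4$. Neutrino-coupled sectors cannot produce pulses, and photon-coupled pulses are confined between Eqs.~\ref{eq:floor} and~\ref{eq:ceiling}.

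Several limitations remain. We assumed instantaneous neutrino decoupling, and the numerical limits use Born rates and a sudden onset of helium formation. A network calculation of the single family $D\sigma$ would refine them. The CMB bounds for photon-coupled sectors assume that no dark radiation is left over, and the ceiling assumes that the sector is relativistic while it is populated. We have not treated sectors that exchange energy with both baths, whose effects on $\Ncmb$ can cancel. Finally, deuterium burning is nonlinear, so Eq.~\ref{eq:main} does not extend directly below $T_*$.

\appendix

\section{Rates and Quadrature}
\label{app:rates}

Let $x=m_e/T$ and $B_j(z)=z^jK_j(z)$, where $K_j$ is a modified Bessel function. Expanding the Fermi--Dirac distribution in exponentials leads to the sums
\beq
[f]_k\equiv\sum_{n\ge1}\frac{(-1)^{n+1}}{n^k}\,f(nx).
\eeq
The standard background is
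\begin{gather}
g_s=2+\frac{45}{\pi^4}[B_3]_4,\qquad
g=2+\frac{60}{\pi^4}[B_3-B_2]_4+\frac{21}{4}\xi^4,\nonumber\\
H_\SM=0.2066\,\sqrt g\,(T/\MeV)^2\;\mathrm s^{-1},\qquad r=\frac{7\xi^4}{4g}\,.
\end{gather}

The Born rate~\cite{BBF,Pitrou} is a sum of neutrino capture, positron capture and decay:
\beq
\lambda_{n\to p}=A\,(J_\nu+J_e)+\frac{b}{\tau_n}\,,\qquad
A=\frac{1}{1.636\,m_e^5\tau_n}=0.01997\;\MeV^{-5}\,\mathrm s^{-1}.
\eeq
We take $\tau_n=878.4\;$s and $Q=1.2933\;\MeV$. Final-state blocking changes the capture terms by at most about $2\%$, and we omit it. Then
\begin{align}
J_\nu&=\int_0^\infty dE\,E^2(E+Q)\sqrt{(E+Q)^2-m_e^2}\;f_\nu(E)\nonumber\\
&\approx T_\nu^3\left[23.33\,T_\nu^2+11.36\,QT_\nu+1.803\left(Q^2-m_e^2/2\right)\right],\\
J_e&=\int_{m_e}^\infty dE\,E\sqrt{E^2-m_e^2}\,(E+Q)^2f_e(E)\nonumber\\
&=T^3\left\{3T^2[B_3]_5+2QT\,[B_3-B_2]_4+(Q^2+m_e^2)[B_2]_3\right\}.
\end{align}
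Here $f_\nu$ and $f_e$ are Fermi--Dirac distributions at $T_\nu=\xi T$ and $T$. In $J_\nu$, we expanded the square root to first order in $m_e^2$.

The factor $b$ is the average of $(1-f_e)(1-f_\nu)$ over the decay spectrum. We use
\beq
b\approx0.6,\ 0.72,\ 0.82,\ 0.88,\ 0.93,\ 0.97,\ 0.98,\ 0.99
\quad\text{at}\quad x=1,\ 1.5,\ 2,\ 2.5,\ 3,\ 4,\ 5,\ 6 .
\eeq
For $x<1$, decay contributes less than $1\%$ of the rate. In the tables we set $\lambda_{p\to n}=e^{-Q/T}\lambda_{n\to p}$. The difference between $T_\nu$ and $T$ shifts $\bar X$ from this value by an amount of order $10^{-3}$. None of these approximations enters the proof of Eq.~\ref{eq:main}.

To obtain $\tau_\SM$, we interpolate $\Lambda/H_\SM$ exponentially in $u$ between the rows of Table~\ref{tab:kernel}. We obtain $P$ by the trapezoid rule in $\bar X$, neglecting $x<0.3$, where $e^{-\tau_\SM}<0.006$. For Eq.~\ref{eq:I}, we interpolate $k=(r/r_0)W$ linearly in $u$. Consider an interval of length $\ell$ over which $\sigma$ decays at a rate $c$, with $k=k_0$ at the end nearer to $u_c$ and $k=k_1$ at the other. Its contribution to $I$ is the value of $\sigma$ at the near end times
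\beq
k_0\,\frac{1-e^{-c\ell}}{c}+(k_1-k_0)\,\frac{1-(1+c\ell)e^{-c\ell}}{c^2\ell}\,.
\eeq
The rates before and after $u_c$ are $c=4$ and $2$ for the dominant energy condition. They are $c=1$ and $0$ for a gas, where $c=0$ is understood as a limit. At $T=0.204\;\MeV$, for example, the two sides give $I=0.031+0.056$ in the first case and $I=0.165+0.171$ in the second.

\end{document}
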